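\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\pp{\mathbf{p}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fB{\mathfrak{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cH{\mathcal{H}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Convergent series expansions for the eigenvalues of the Dirichlet-Laplacian in a domain with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $\Omega$ be a bounded open subset of $\R^d$, $d\ge2$, containing the origin, and let $K$ be any compact set. We prove that every Dirichlet eigenvalue of $\Omega\setminus\eps K$, whatever its multiplicity, is the sum of a convergent series for small $\eps>0$. If $d$ is odd, it is a real analytic function of $\eps$. If $d$ is even, it is a real analytic function of $\eps|\log\eps|^M$ and $1/|\log\eps|$ for some integer $M$, and logarithms occur unless it is constant. For simple eigenvalues one can take $M=1$, and we compute the first terms. For double eigenvalues we show that no single value of $M$ suffices, already for a circular hole in the plane.

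\section{Introduction}

This paper is about the way in which the eigenvalues of the Dirichlet-Laplacian depend on the size of a small hole. Our only standing assumption is that
\begin{equation}\label{hyp}
d\ge2,\qquad \Omega\subset\R^d\text{ is bounded and open},\qquad 0\in\Omega,\qquad K\subset\R^d\text{ is compact}.
\end{equation}
For small $\eps>0$ we set $\Omega_\eps\equiv\Omega\setminus\eps K$ and $L\equiv|\log\eps|$. We write $\lambda_1(\cdot)\le\lambda_2(\cdot)\le\dots$ for the eigenvalues of the Dirichlet integral on $H^1_0(\cdot)$, repeated according to multiplicity. Since a point has zero capacity,
\begin{equation}\label{conv}
\lambda_N(\Omega_\eps)\to\lambda_N(\Omega)\qquad\text{as }\eps\to0^+
\end{equation}
for every $N$ (cf.\ Rauch and Taylor \cite{RT}). We aim at an exact description of the left-hand side. Throughout, ``analytic'' means real analytic.

\subsection{Eigenvalues and $u$-capacities}

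Leading terms in \eqref{conv} were computed by Ozawa \cite{Oz}, and asymptotic series were constructed by Maz'ya, Nazarov, and Plamenevski\u\i\ \cite{MNP}. Ward, Henshaw, and Keller \cite{WHK} showed by matched expansions how to sum the powers of $1/\log\eps$ which arise in the plane. For complete asymptotic expansions in the related problem of small inclusions, see Ammari, Kang, Lim, and Zribi \cite{AKLZ}.

By Courtois \cite{Co} and Abatangelo, Felli, Hillairet, and L\'ena \cite{AFHL}, the shift of a simple eigenvalue is asymptotic to the $u$-capacity of the hole, $u$ being the normalized eigenfunction. For planar sets of class $C^{1,\alpha}$, Abatangelo, Bonnaillie-No\"el, L\'ena, and Musolino \cite{ABLM} expanded this capacity in a convergent series in $\eps$ and $1/\log\eps$. They deduced that, if $u$ vanishes at $0$ to order $k\ge1$, then
\begin{equation}\label{old}
\lambda_N(\Omega_\eps)=\lambda_N(\Omega)+E\,\eps^{2k}+o(\eps^{2k})
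\end{equation}
with an explicit $E>0$. Abatangelo, L\'ena, and Musolino extended \eqref{old} to multiple eigenvalues \cite{ALM1,ALM3} and to higher dimensions \cite{ALM2}. Abatangelo, Grossi, and Li \cite{AGL} obtained, for spherical holes, splitting criteria based on the leading coefficients. In these works the eigenvalue is determined to leading order only. The convergent series of \cite{ABLM,ALM1,ALM2} represent capacities.

Representations by analytic maps are the goal of the functional analytic approach of Lanza de Cristoforis \cite{La08}. It has been carried out for simple Neumann and Steklov eigenvalues in regular perforated domains \cite{La12,GL}. We know of no such result for the Dirichlet eigenvalues in the setting \eqref{hyp}, nor for the individual branches issuing from a multiple eigenvalue.

\subsection{Convergent expansions of the eigenvalues}

Our main result requires neither regularity of the sets nor simplicity of the eigenvalue.

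\begin{theorem}\label{main}
Let \eqref{hyp} hold and let $N\ge1$.
\begin{itemize}
\item[(i)] If $d$ is odd, there is a function $F$, analytic near $0\in\R$, such that $\lambda_N(\Omega_\eps)=F(\eps)$ for all small $\eps>0$.
\item[(ii)] If $d$ is even, there are an integer $M\ge1$ and a function $F$, analytic near $0\in\R^2$, such that
\begin{equation}\label{rep}
\lambda_N(\Omega_\eps)=F\Big(\eps|\log\eps|^M,\frac1{|\log\eps|}\Big)\qquad\text{for all small }\eps>0 .
\end{equation}
\item[(iii)] If $d$ is even, a representation as in {\rm(i)} exists only if $\lambda_N(\Omega_\eps)=\lambda_N(\Omega)$ for all small $\eps>0$.
\end{itemize}
\end{theorem}

In particular, two branches can neither meet infinitely often as $\eps\to0^+$ without coinciding, nor split more slowly than every power of $\eps$ allows.

\begin{cor}\label{split}
For all $N,N'$, the difference $\lambda_N(\Omega_\eps)-\lambda_{N'}(\Omega_\eps)$ either vanishes for all small $\eps>0$, or is asymptotic to $c\,\eps^n|\log\eps|^l$ with $c\ne0$ and integers $n\ge0$ and $l$. If $d$ is odd, then $l=0$. Hence the multiplicity of $\lambda_N(\Omega_\eps)$ is constant for small $\eps>0$.
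\end{cor}

For simple eigenvalues we can be more precise. We set
\begin{equation}\label{par}
\pp(\eps,L)\equiv\begin{cases}\eps&\text{if $d$ is odd},\\ (\eps,\tau)\equiv(\eps,\eps^{d-2}L)&\text{if $d\ge4$ is even},\\ (\eps,\eta,\tau)\equiv(\eps,1/L,\eps^2L)&\text{if }d=2.\end{cases}
\end{equation}
Let $\lambda_0\equiv\lambda_N(\Omega)$ be simple, with $L^2$-normalized eigenfunction $u$. Let $u_{\#,n}$ be the homogeneous part of degree $n$ of the Taylor series of $u$ at $0$. Let $k$ be the first index such that $u_{\#,k}$ does not vanish quasi-everywhere on $K$. If $K$ has interior points, this is the order of vanishing of $u$ at $0$.

Let $U\in H^1_{\rm loc}(\R^d)$ be harmonic outside $K$ and equal to $u_{\#,k}$ quasi-everywhere on $K$, with limit $0$ at infinity if $d\ge3$, and with a finite limit $U_\infty$ if $d=2$. We set $E\equiv\int_{\R^d}|\nabla U|^2\,dx$. In the setting of \cite{ABLM}, this is the constant in \eqref{old}. Finally, if $d=2$, we set
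\[
\gamma(\lambda)\equiv\lim_{x\to0}\big(2\pi G_\lambda(x,0)+\log|x|\big)-\log\operatorname{cap}K .
\]
Here $\operatorname{cap}$ is the logarithmic capacity, and $G_\lambda$ is the kernel of the Dirichlet resolvent of $\Omega$ with its pole at $\lambda_0$ removed.

\begin{theorem}\label{simple}
Let $\lambda_0=\lambda_N(\Omega)$ be simple. If there is no index $k$ as above, then $\lambda_N(\Omega_\eps)=\lambda_0$ for small $\eps$. Otherwise there is a function $F$, analytic near $0$, with $F(0)=E$ and
\begin{equation}\label{repsimple}
\lambda_N(\Omega_\eps)=\lambda_0+\eps^{2k+d-2}F\big(\pp(\eps,|\log\eps|)\big)\qquad\text{for all small }\eps>0 .
\end{equation}
If $d\ge3$, then $E>0$. If $d=2$, the following statements hold.
\begin{itemize}
\item[(i)] If $k\ge1$, then
\[
\lambda_N(\Omega_\eps)=\lambda_0+\eps^{2k}\Big(E+\frac{2\pi U_\infty^2}{|\log\eps|+\gamma(\lambda_0)}\Big)+O(\eps^{2k+1}).
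\]
\item[(ii)] If $k=0$, then $\lambda_N(\Omega_\eps)=\lambda_0+z+O(\eps)$, where $z$ is the small solution of the equation $z\,(|\log\eps|+\gamma(\lambda_0+z))=2\pi u(0)^2$.
\item[(iii)] If $k=1$ and $E>0$, then the coefficient of $\eps^4|\log\eps|$ in \eqref{repsimple} is negative. Thus, unlike the $u$-capacity, the eigenvalue is not an analytic function of $(\eps,1/\log\eps)$.
\end{itemize}
\end{theorem}

Statement (ii) is the summation rule of \cite{WHK}, with an error bound. By \eqref{repsimple}, one can take $M=1$ in \eqref{rep} for simple eigenvalues. It is natural to ask whether $M=1$, or some other fixed exponent, works for all eigenvalues. The answer is negative.

\begin{theorem}\label{sharp}
Let $d=2$ and let $K$ be the closed unit disk. For every integer $M\ge1$ there are a smooth bounded connected open set $\Omega\ni0$ and a double eigenvalue $\lambda_N(\Omega)$ such that \eqref{rep} holds for no analytic function $F$.
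\end{theorem}

The sets $\Omega$ in Theorem \ref{sharp} are multiply connected. We do not decide whether $M$ can be bounded for simply connected planar sets, or for even $d\ge4$.

\subsection{The method}

As in \cite{La08,La12}, we rescale an integral equation and treat the logarithms as independent variables. Our densities are arbitrary distributions of finite energy on $K$, so that no regularity is needed. Convergent series of a similar type are known in low energy scattering, see M\"uller and Strohmaier \cite{MS} and Christiansen and Datchev \cite{CD}.

The eigenvalues then appear as the roots of a real-rooted polynomial with analytic coefficients. We separate them by a theorem of Rellich \cite{Re} in odd dimension, and by the blowing-up method of Kurdyka and Paunescu \cite{KP} in even dimension. For Theorem \ref{sharp} we show that one can locally prescribe any finite part of a Dirichlet-to-Neumann map. This uses the homogenization of Cioranescu and Murat \cite{CM} and a degree argument in the spirit of Colin de Verdi\`ere \cite{CdV}.

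\subsection{Organization of the paper}

In Section \ref{s2} we reduce the eigenvalue problem to a polynomial equation. Section \ref{s3} contains the proofs of Theorem \ref{main} and Corollary \ref{split}. Simple eigenvalues are treated in Section \ref{s4}, and Theorem \ref{sharp} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Single layer potentials on a compact set}

All spaces are real. We complexify them, extending forms bilinearly, when a parameter is complex. Analyticity of operators refers to the operator norm.

We fix an open ball $B\supset K$ centered at $0$ and set
\[
X\equiv\{\mu\in H^{-1}(\R^d)\colon\operatorname{supp}\mu\subseteq K\}.
\]
Each $f\in H^1(B)$ defines an element $[f]$ of the dual $X'$ by $\mu\mapsto\langle\mu,f\rangle$. As is well known, $[f]=0$ means that $f=0$ quasi-everywhere on $K$. For $\mu\in X$ we define $\mu_\eps$ by $\langle\mu_\eps,f\rangle\equiv\langle\mu,f(\eps\cdot)\rangle$. For small $\eps>0$, the $\mu_\eps$ are exactly the elements of $H^{-1}(\Omega)$ which vanish on $C_c^\infty(\Omega_\eps)$. Hence
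\begin{equation}\label{ann}
H^1_0(\Omega_\eps)=\{v\in H^1_0(\Omega)\colon[v(\eps\cdot)]=0\}.
\end{equation}
If $X=\{0\}$, the hole has no effect and all our statements are trivial. So we assume that $X\neq\{0\}$. Then $[1]\ne0$, because $X$ is stable under multiplication by smooth functions.

By the series for the Bessel functions, $-\Delta-\lambda$ has a fundamental solution
\[
\Phi_\lambda(x)=|x|^{2-d}a(\lambda|x|^2)-\lambda^{d/2-1}\,b(\lambda|x|^2)\log|x| ,
\]
where $a,b$ are entire with real coefficients. Here $b=0$ if $d$ is odd, whereas
\begin{equation}\label{b}
b(\kappa^2|x|^2)=(2\pi)^{-d}\int_{\mathbb S^{d-1}}e^{i\kappa x\cdot\theta}\,d\sigma_\theta\qquad\text{if $d$ is even}.
\end{equation}
If $d=2$, we normalize $a(0)=0$. We have the scaling law
\begin{equation}\label{scal}
\Phi_\lambda(\eps x)=\eps^{2-d}\Phi_{\lambda\eps^2}(x)+L\,\lambda^{d/2-1}b(\lambda\eps^2|x|^2).
\end{equation}

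Let $S(\zeta),\cJ(\zeta)\colon X\to X'$ be the symmetric operators with kernels $\Phi_\zeta(t-s)$ and $b(\zeta|t-s|^2)$. Both are entire in $\zeta$. For $\cJ$ this is clear. For $S$, take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $2B$. Then $(1-\Delta)(\chi\Phi_\zeta)$ is the Dirac mass plus an entire $L^1$-valued function of $\zeta$. So $(1+|\xi|^2)\widehat{\chi\Phi_\zeta}$ is entire with values in $L^\infty$, which proves the claim.

Let $X_0\equiv X$ if $d\ge3$, and $X_0\equiv\{\mu\in X\colon\langle\mu,1\rangle=0\}$ if $d=2$. For $\mu\in X_0$,
\[
\langle S(0)\mu,\mu\rangle=(2\pi)^{-d}\int_{\R^d}|\xi|^{-2}|\hat\mu(\xi)|^2\,d\xi\ge\|\mu\|^2_{H^{-1}} .
\]
Thus for every $f\in X'$ there is a unique $\mu_f\in X_0$ such that $S(0)\mu_f=f$ on $X_0$.

If $d=2$, the equilibrium measure $\mu_K\in X$ satisfies $\langle\mu_K,1\rangle=1$ and $S(0)\mu_K=r_K[1]$, with $r_K\equiv-(2\pi)^{-1}\log\operatorname{cap}K$. For $f=[u_{\#,k}]$, the function $U$ of the Introduction is $\Phi_0*\mu_f$ if $d\ge3$, and $\Phi_0*\mu_f+\langle f,\mu_K\rangle$ if $d=2$. Therefore
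\begin{equation}\label{EU}
E=\langle f,\mu_f\rangle,\qquad\text{and}\qquad U_\infty=\langle f,\mu_K\rangle\quad\text{if }d=2.
\end{equation}

\subsection{The reduced resolvent}

We fix an eigenvalue $\lambda_0=\lambda_{N_0}(\Omega)=\dots=\lambda_{N_0+m-1}(\Omega)$ of multiplicity $m$, and an orthonormal basis $u_1,\dots,u_m$ of its eigenspace. For $\lambda$ near $\lambda_0$ we write
\[
(-\Delta-\lambda)^{-1}f=\sum_{j=1}^m\frac{\langle f,u_j\rangle u_j}{\lambda_0-\lambda}+R(\lambda)f ,
\]
where $R(\lambda)\colon H^{-1}(\Omega)\to H^1_0(\Omega)$ is holomorphic.

\begin{lem}\label{green}
There is a function $H(\lambda,x,y)$, analytic near $(\lambda_0,0,0)$ and symmetric in $(x,y)$, such that near $0$ we have $R(\lambda)f=\Phi_\lambda*f+\langle f_y,H(\lambda,\cdot,y)\rangle$ for all $f\in H^{-1}(\Omega)$ supported close enough to $0$.
\end{lem}
\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ on a ball $B'$ centered at $0$. For $y$ near $0$,
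\[
(-\Delta-\zeta)\big(\chi\,\Phi_\zeta(\cdot-y)\big)=\delta_y+g(\zeta,y),
\]
where $g(\zeta,y)$ is supported in $\operatorname{supp}\nabla\chi$. The map $g$ is holomorphic with values in $L^2(\Omega)$, for $\zeta\in\mathbb C$ and complex $y$ near $0$.

For $\zeta$ near a small circle around $\lambda_0$, set $h(\zeta,\cdot,y)\equiv-(-\Delta-\zeta)^{-1}g(\zeta,y)$. Then $(-\Delta-\zeta)^{-1}$ has kernel $\Phi_\zeta(x-y)+h(\zeta,x,y)$ near $(0,0)$. Since $h(\zeta,\cdot,y)$ solves the Helmholtz equation in $B'$, Green's representation formula shows that $h$ is jointly holomorphic for complex $x,y$ near $0$. For $\lambda$ inside the circle,
\[
R(\lambda)=\frac1{2\pi i}\oint\frac{(-\Delta-\zeta)^{-1}}{\zeta-\lambda}\,d\zeta .
\]
So we can take $H(\lambda,x,y)\equiv(2\pi i)^{-1}\oint h(\zeta,x,y)(\zeta-\lambda)^{-1}d\zeta$. It is real and symmetric for real arguments because $R(\lambda)$ and $\Phi_\lambda$ are.
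\end{proof}

If $d=2$, it follows that $\gamma(\lambda)=2\pi(r_K+H(\lambda,0,0))$.

\subsection{An integral formulation of the eigenvalue problem}

Let $\cH(\lambda,\eps)\colon X\to X'$ have kernel $H(\lambda,\eps t,\eps s)$. It is analytic near $(\lambda_0,0)$. Regarding $L$ as an independent variable, we set
\begin{equation}\label{A}
A(\lambda,\eps,L)\equiv S(\lambda\eps^2)+\eps^{d-2}L\,\lambda^{d/2-1}\cJ(\lambda\eps^2)+\eps^{d-2}\cH(\lambda,\eps).
\end{equation}
By \eqref{scal} and Lemma \ref{green}, for small $\eps>0$ we have
\begin{equation}\label{RA}
\big[(R(\lambda)\mu_\eps)(\eps\cdot)\big]=\eps^{2-d}A(\lambda,\eps,|\log\eps|)\,\mu\qquad\forall\mu\in X.
\end{equation}

\begin{lem}\label{inv}
There is an analytic map $W$ from a neighborhood of $(\lambda_0,0)$ to the symmetric operators $X'\to X$ such that $A(\lambda,\eps,L)^{-1}=W(\lambda,\pp(\eps,L))$ whenever the right-hand side is defined. If $d\ge3$, then $W(\lambda,0)=S(0)^{-1}$. If $d=2$, then
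\begin{equation}\label{W0}
\langle f,W(\lambda,0,\eta,0)f\rangle=\langle f,\mu_f\rangle+\frac{2\pi\eta\,\langle f,\mu_K\rangle^2}{1+\eta\gamma(\lambda)}\qquad\forall f\in X'.
\end{equation}
\end{lem}
\begin{proof}
If $d\ge3$, then $A$ is an analytic function of $(\lambda,\pp)$, which equals the isomorphism $S(0)$ at $\pp=0$.

If $d=2$, write $\cJ(\zeta)=(2\pi)^{-1}[1]\otimes[1]+\zeta\cJ_1(\zeta)$. Then
\[
A=\frac L{2\pi}[1]\otimes[1]+\tilde A,\qquad\tilde A\equiv S(\lambda\eps^2)+\tau\lambda\cJ_1(\lambda\eps^2)+\cH(\lambda,\eps),
\]
and $\tilde A$ is analytic in $(\lambda,\eps,\tau)$. In the decomposition $X=X_0\oplus\R\mu_K$, let $A_0$ and $\beta$ be the diagonal blocks of $\tilde A$, and let $\alpha$ be the off-diagonal block. At $\eps=\tau=0$ we have $A_0=S(0)_{|X_0}$, $\alpha=0$, and $2\pi\beta=\gamma(\lambda)$. So $A_0$ is invertible for small $(\eps,\tau)$. With $f_0\equiv f_{|X_0}$, block inversion gives
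\begin{equation}\label{schur}
\langle f,A^{-1}f\rangle=\langle f_0,A_0^{-1}f_0\rangle+\frac{2\pi\eta\,\big(\langle f,\mu_K\rangle-\langle\alpha,A_0^{-1}f_0\rangle\big)^2}{1+2\pi\eta\,\big(\beta-\langle\alpha,A_0^{-1}\alpha\rangle\big)} .
\end{equation}
The right-hand side defines $W$ and yields \eqref{W0}.
\end{proof}

We now introduce the symmetric $m\times m$ matrix
\[
\cC_{ij}(z,\pp)\equiv\eps^{d-2}\big\langle[u_i(\eps\cdot)],W(\lambda_0+z,\pp)[u_j(\eps\cdot)]\big\rangle .
\]
It is analytic near $(0,0)$, because the $u_j$ are analytic near $0$. Moreover $\cC(z,0)=0$; for $d=2$ this follows from \eqref{W0}, since $\mu_{[1]}=0$. Hence $\det(zI-\cC(z,0))=z^m$. By the Weierstrass Preparation Theorem, $\det(zI-\cC(z,\pp))$ is a nonvanishing analytic function times a monic polynomial $P(z;\pp)$ of degree $m$ in $z$, with coefficients analytic in $\pp$.

\begin{prop}\label{poly}
For all small real $\pp$, the roots of $P(\cdot\,;\pp)$ are real. For small $\eps>0$ and $\pp=\pp(\eps,|\log\eps|)$, they are the numbers $\lambda_{N_0+j}(\Omega_\eps)-\lambda_0$, $0\le j<m$, counted with multiplicity.
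\end{prop}
\begin{proof}
Since $\cC(z,0)=0$, we have $\|\partial_z\cC\|\le1/2$ in a complex neighborhood of $(0,0)$. Let $\pp$ be real and $\cC(z,\pp)c=zc$ with $c\in\mathbb C^m$, $|c|=1$. Then
\[
|\operatorname{Im}z|=\big|\operatorname{Im}\,\bar c\cdot\big(\cC(z,\pp)-\cC(\operatorname{Re}z,\pp)\big)c\big|\le\tfrac12|\operatorname{Im}z| ,
\]
so $z$ is real. At a real root $z_0$, the Schur complement of $zI-\cC(z,\pp)$ on the kernel of $z_0I-\cC(z_0,\pp)$ is $(z-z_0)Q+O((z-z_0)^2)$. Here $Q$ is the compression of $I-\partial_z\cC$, which is positive definite. So the multiplicity of $z_0$ is the dimension of that kernel.

Now let $\pp=\pp(\eps,|\log\eps|)$ and $\lambda=\lambda_0+z$. A function $v\in H^1_0(\Omega)$ is in the $\lambda$-eigenspace of $\Omega_\eps$ if and only if $v\in H^1_0(\Omega_\eps)$ and $(-\Delta-\lambda)v=\mu_\eps$ for some $\mu\in X$. With $c_j\equiv\int_\Omega vu_j\,dx$, the last equation is equivalent to
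\[
v=\sum_jc_ju_j+R(\lambda)\mu_\eps,\qquad-zc_j=\langle\mu_\eps,u_j\rangle\quad(1\le j\le m).
\]
By \eqref{ann} and \eqref{RA}, the condition $v\in H^1_0(\Omega_\eps)$ then reads
\begin{equation}\label{mu}
\mu=-\eps^{d-2}\,W(\lambda,\pp)\sum_jc_j[u_j(\eps\cdot)].
\end{equation}
So $v\mapsto c$ is an isomorphism from the eigenspace onto $\ker(zI-\cC(z,\pp))$. We conclude by \eqref{conv}.
\end{proof}

\section{Series expansion of $\lambda_N(\Omega\setminus\eps K)$}\label{s3}

We use the following theorem of Rellich \cite[Hilfssatz 2]{Re}. \emph{If a monic polynomial has coefficients which are analytic functions of one real variable near $0$, and all its roots are real, then its roots can be labeled so as to be analytic near $0$.}

This fails for two variables, as $z^2-x^2-y^2$ shows. Kurdyka and Paunescu \cite{KP} proved that it becomes true after suitable blowings-up. We need one specific chart, so we give the argument.

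\begin{lem}\label{blow}
Let $P(z;x,y)$ be a monic polynomial in $z$ with coefficients analytic near $0\in\R^2$, and with only real roots for real $(x,y)$. For every large integer $q$ we have $P(z;xy^q,y)=\prod_j(z-f_j(x,y))$, with real-valued functions $f_j$ analytic near $0$.
\end{lem}
\begin{proof}
The ring of convergent power series is factorial, and monic factors of $P$ are real-rooted near $0$. So we may assume that $P$ is irreducible. Its discriminant is then nonzero, and we write it as $x^r(D_0(y)+xD_1(x,y))$, where $D_0$ vanishes to a finite order $s$. If $q>s$, the discriminant of $P(z;xy^q,y)$ is $x^ry^{qr+s}$ times a nonvanishing function.

Thus the roots are simple and locally holomorphic on a small complex bidisk with the two axes removed. The fundamental group of this set is generated by a small loop around $x=0$ in a line $y=y_0$ and a small loop around $y=0$ in a line $x=x_0$. We can take $x_0,y_0$ real and nonzero. Rellich's theorem, applied on these two lines, shows that both loops have trivial monodromy. So the roots are single-valued. Being bounded, they extend holomorphically across the axes.
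\end{proof}

\begin{lem}\label{lead}
Let $M\ge1$, let $f\not\equiv0$ be analytic near $0\in\R^2$, and let $x^n$ be the highest power of $x$ dividing $f(x,y)$. Then $f(\eps L^M,1/L)\sim c\,\eps^nL^l$ as $\eps\to0^+$, for some $c\ne0$ and $l\in\mathbb Z$.
\end{lem}
\begin{proof}
Write $f=x^n(f_0(y)+O(x))$ with $f_0(y)\sim cy^s$, and note that $\eps L^M=o(L^{-s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii) and of Corollary \ref{split}]
Take $\lambda_0=\lambda_N(\Omega)$. If $d$ is odd, Proposition \ref{poly} and Rellich's theorem show that the roots of $P(\cdot\,;\eps)$ are analytic functions of $\eps$. Two such functions are either equal or strictly ordered on some interval $]0,\eps_1[$. So each ordered eigenvalue agrees with one of them, up to the constant $\lambda_0$. This proves (i).

If $d$ is even, the components of $\pp(\eps,L)$ are monomials in $x=\eps L$ and $y=1/L$. Indeed $\eta=y$, $\eps=xy$, and $\eps^nL=x^ny^{n-1}$. So $P$ becomes a polynomial as in Lemma \ref{blow}, and its roots are $f_j(\eps L^M,1/L)$ with $M=q+1$. By Lemma \ref{lead}, applied to the differences $f_i-f_j$, their order is constant for small $\eps$. This proves (ii).

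If \eqref{rep} holds with exponent $M$, it also holds with exponent $M+1$, the new function being $F(xy,y)$. So two eigenvalues can be represented with the same $M$, and Corollary \ref{split} follows from Lemma \ref{lead}. For odd $d$ it follows directly from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Suppose that $\lambda_N(\Omega_\eps)=\lambda_0+g(\eps)$, with $g\not\equiv0$ analytic near $0$. The function $P(g(\eps);\pp(\eps,L))$ is analytic in $(\eps L,1/L)$ and vanishes for $L=|\log\eps|$. By Lemma \ref{lead}, it vanishes identically.

Fix a small $\eps>0$, and set $z\equiv g(\eps)\neq0$, $\lambda\equiv\lambda_0+z$, and $L_0\equiv|\log\eps|$. Then $z$ is an eigenvalue of the symmetric matrix $C(L)\equiv\cC(z,\pp(\eps,L))$ for all $L$ near $L_0$. Take unit eigenvectors $c_n$ at points $L_n\to L_0$, $L_n\ne L_0$, with $c_n\to c$. Then $C(L_0)c=zc$ and $c\cdot(C(L_n)-C(L_0))c_n=0$. Hence $c\cdot C'(L_0)c=0$.

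Let $v\neq0$ be the eigenfunction of $\Omega_\eps$ associated with $c$, and let $\mu$ be as in \eqref{mu}. Since $\partial_LA^{-1}=-A^{-1}(\partial_LA)A^{-1}$, formula \eqref{A} gives $\langle\cJ(\lambda\eps^2)\mu,\mu\rangle=0$. By \eqref{b}, this means that the Fourier transform of $\mu_\eps$ vanishes on the sphere $|\xi|=\sqrt\lambda$.

So the outgoing solution $w\in H^1_{\rm loc}(\R^d)$ of $(-\Delta-\lambda)w=\mu_\eps$ has zero far field. By Rellich's uniqueness lemma for the Helmholtz equation, $w\in H^1_0(\eps B)$. Then $v-w\in H^1_0(\Omega)$ solves $(-\Delta-\lambda)(v-w)=0$. Since $\lambda$ is not an eigenvalue of $\Omega$, we get $v=w\in H^1_0(\eps B)$. But $\int|\nabla v|^2=\lambda\int v^2$, which contradicts the Poincar\'e inequality in $\eps B$ when $\eps$ is small.
\end{proof}

\section{Series expansion of simple eigenvalues}\label{s4}

\begin{proof}[Proof of Theorem \ref{simple}]
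Here $m=1$, and $[u(\eps\cdot)]=\sum_n\eps^n[u_{\#,n}]$ in $X'$. If all the terms vanish, then $\cC=0$ and the eigenvalue is constant. Otherwise $[u(\eps\cdot)]=\eps^kf(\eps)$, with $f$ analytic and $f(0)=[u_{\#,k}]\ne0$.

By the Implicit Function Theorem, the equation $z=\cC(z,\pp)$ has a unique small solution $Z(\pp)$, which is analytic. It satisfies $Z(\pp)=\eps^{2k+d-2}F(\pp)$, with
\[
F(\pp)\equiv\big\langle f(\eps),W(\lambda_0+Z(\pp),\pp)f(\eps)\big\rangle .
\]
So \eqref{repsimple} follows from Proposition \ref{poly}. By Lemma \ref{inv} and \eqref{EU}, $F(0)=E$. If $d\ge3$, then $E>0$ because $S(0)$ is coercive.

Let $d=2$. Since $\tau=\eps^2|\log\eps|=O(\eps)$, we have $F(\eps,\eta,\tau)=F(0,\eta,0)+O(\eps)$. By \eqref{W0},
\[
F(0,\eta,0)=E+\frac{2\pi U_\infty^2}{L+\gamma(\lambda_0+Z(0,\eta,0))} .
\]
If $k\ge1$, then $Z(0,\eta,0)=0$ and we obtain (i). If $k=0$, then $E=0$, $U_\infty=u(0)$, and $F=Z$, so we obtain (ii).

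Finally, let $k=1$. The coefficient of $\eps^4L$ in $\eps^2F(\eps,1/L,\eps^2L)$ is $\partial_\tau F(0)$. At $\eps=\eta=0$ only the first term of \eqref{schur} is present, and $A_0$ is the restriction of $S(0)+\tau\lambda_0\cJ_1(0)$ to $X_0$. The kernel of $\cJ_1(0)$ is $-|t-s|^2/(8\pi)$, which acts on $X_0$ as $t\cdot s/(4\pi)$. With $\mu\equiv\mu_{f(0)}$ we get
\[
\partial_\tau F(0)=-\frac{\lambda_0}{4\pi}\big(\langle\mu,t_1\rangle^2+\langle\mu,t_2\rangle^2\big).
\]
This is negative, because $\langle\mu,\nabla u(0)\cdot t\rangle=E>0$. By Lemma \ref{lead}, the coefficients of a series in $\eps L$ and $1/L$ are determined by its sum. This proves (iii).
\end{proof}

\section{Optimality of the expansion for multiple eigenvalues}\label{s5}

In this section $d=2$, $K$ is the closed unit disk, $D$ is the disk $\{|x|<6\}$, and $\lambda=1+z$. We fix an integer $n\ge6$. In polar coordinates $(r,\theta)$, let $V^k$ be the span of $\cos k\theta$ and $\sin k\theta$, and let $V\equiv V^0\oplus\dots\oplus V^n$. We identify symmetric forms on $V$ with matrices by means of the Fourier basis, normalized in $L^2(d\theta)$. A \emph{jet} is a Taylor polynomial of order $n$ at $z=0$.

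\subsection{Dirichlet-to-Neumann forms}

We consider pairs $(\Omega,\fm)$ of the following kind. The set $\Omega$ is $D$ minus finitely many disjoint closed disks. The measure $\fm\ge0$ has smooth densities on finitely many circles centered at $0$. All these disks and circles lie in $\{2<r<6\}$. We set
\[
Q_\lambda(v)\equiv\int_\Omega\big(|\nabla v|^2-\lambda v^2\big)\,dx+\int v^2\,d\fm\qquad\forall v\in H^1_0(\Omega).
\]
Let $\Gamma\equiv\{r=\rho\}$ with $\rho\in\,]1/2,1[$. Suppose that $1$ is not an eigenvalue of the \emph{exterior problem}, given by $Q_0$ on $H^1_0(\Omega\cap\{r>\rho\})$. The first eigenvalue of $\{r<\rho\}$ is larger than $5$. So, for small $z$, each $f\in H^{1/2}(\Gamma)$ has a unique extension $v_f\in H^1_0(\Omega)$ which is $Q_\lambda$-orthogonal to the functions vanishing on $\Gamma$. The form
\[
\fB(z)(f,g)\equiv Q_\lambda(v_f,v_g)
\]
is holomorphic in $z$, and its kernel is isomorphic to the $\lambda$-eigenspace of $(\Omega,\fm)$. If its block on the Fourier modes larger than $n$ is invertible, we denote by $\mathsf B(z)$ its Schur complement on $V$.

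Let $R^e(\lambda)$ be the resolvent of the exterior problem, viewed as an operator on $L^2(\{\rho<r<6\})$. Let $\tilde f$ be the bounded harmonic extension of $f$ to $\{r>\rho\}$, multiplied by a fixed cut-off function equal to $1$ near $\Gamma$ and supported in $\{r<2\}$. Then $(-\Delta-\lambda)\tilde f\in L^2$, and $v_f=\tilde f-R^e(\lambda)(-\Delta-\lambda)\tilde f$ outside $\Gamma$. It follows that $\fB$, and hence the jet of $\mathsf B$, depend on $(\Omega,\fm)$ only through $R^e(0)$. This dependence is continuous for the operator norm, and the invertibility conditions above are open.

We write $h\,\delta_a$ for the measure $h(\theta)\,d\theta$ on the circle $r=a$.

\begin{lem}\label{radial}
There are a radial measure $\fm_0$, a radius $\rho$, and circles $r=\rho_1,\dots,\rho_\nu$ on which $\fm_0$ has positive density, with the following properties.
\begin{itemize}
\item[(i)] For the pair $(D,\fm_0)$, the matrix $\mathsf B(z)$ is defined, and it is diagonal with entries $b_k(z)$ on $V^k$. Moreover $b_1(0)=0$ and $b_1'(0)<0$.
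\item[(ii)] Let $s=(h_1,\dots,h_\nu)$ range over the $\nu$-tuples of real trigonometric polynomials of degree at most $2n$, and let $\fm_s\equiv\fm_0+\sum_ih_i\delta_{\rho_i}$. Let $\Theta(s)$ be the jet of $\mathsf B$ for $(D,\fm_s)$. Then $d\Theta(0)$ maps onto the space of all jets of symmetric forms on $V$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1: radial solutions.} Let $\phi_k(\lambda;a,\cdot)$ solve $r(r\phi')'=(k^2-\lambda r^2)\phi$, with $\phi=0$ and $r\phi'=-1$ at $r=a$. By constancy of the Wronskian, $\phi_k(\lambda;a,b)=-\phi_k(\lambda;b,a)$.

Take $\rho_0\equiv6>\rho_1>\dots>\rho_\nu>5$ and $\alpha>0$, and consider the measure $\alpha\sum_{i\ge1}\delta_{\rho_i}$. For this measure, the radial solution of mode $k$ which vanishes at $r=6$ is
\[
f_k(\lambda,r)=\phi_k(\lambda;\rho_0,r)+\alpha\sum_{j\ge1,\ \rho_j>r}f_k(\lambda,\rho_j)\,\phi_k(\lambda;\rho_j,r).
\]
Thus $f_k(\lambda,\rho_i)$ is a polynomial in $\alpha$ of degree at most $i-1$. The coefficient of $\alpha^{i-1}$ is $\prod_{j=1}^i\phi_k(\lambda;\rho_{j-1},\rho_j)$. We set $f_{-k}\equiv f_k$ and $\phi_{-k}\equiv\phi_k$.

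\emph{Step 2: independence of their products.} For $0\le e\le2n$, let $I_e$ be the set of integer pairs $(k,l)$ with $|k|,|l|\le n$, $k-l=e$, and $k+l\ge0$. Let $\mathcal A_e$ be the product of copies of the algebra $\R[z]/(z^{n+1})$ indexed by $I_e$. Let $\nu_e$ be its dimension, and take $\nu\equiv\max_e\nu_e$. We define elements of $\mathcal A_e$ by
\[
F_i\equiv\big((f_kf_l)(1+z,\rho_i)\big)_{(k,l)\in I_e},\qquad\Psi(a,b)\equiv\big((\phi_k\phi_l)(1+z;a,b)\big)_{(k,l)\in I_e}.
\]
We claim that $\alpha$ and the $\rho_i$ can be chosen so that $F_1,\dots,F_{\nu_e}$ is a basis of $\mathcal A_e$ for every $e$.

The determinant of these vectors is a polynomial in $\alpha$. Its coefficient of the highest possible degree is the determinant of the vectors $\prod_{j=1}^i\Psi(\rho_{j-1},\rho_j)$, $1\le i\le\nu_e$. This coefficient is analytic in $(\rho_1,\dots,\rho_\nu)$ on the whole of $]0,+\infty[^\nu$. So it suffices to show that it is nonzero at one point, where the $\rho_i$ need not be ordered.

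Take $\rho_i=6$ for even $i$ and $\rho_i=6\exp(-h)$ for odd $i$. The vectors become $\Psi,\Psi^2,\dots,\Psi^{\nu_e}$, with $\Psi\equiv\Psi(6,6\exp(-h))$. In the variable $\log(6/r)$, Taylor's formula gives
\[
\phi_k(\lambda;6,6\exp(-h))=h+\frac{k^2-36\lambda}6\,h^3+O(h^4),
\]
uniformly for complex $\lambda$ near $1$. So the components of $\Psi$ are $h^2+(k^2+l^2-72\lambda)h^4/6+O(h^5)$. The numbers $k^2+l^2=(e^2+(k+l)^2)/2$ are distinct on $I_e$. Hence, for small $h>0$, these components have distinct nonzero values and nonzero derivatives at $z=0$. Therefore $\Psi$ is invertible and its minimal polynomial has degree $\nu_e$. This proves the claim, and we fix $\alpha$ and the $\rho_i$ accordingly.

\emph{Step 3: proof of} (i). On $]0,5[$, the function $g\equiv f_1(1,\cdot)$ solves Bessel's equation of order $1$. If it is a multiple of $J_1$, we let $\fm_0$ be the measure of Step 1. Otherwise $\omega\equiv r(g'J_1-gJ_1')$ is a nonzero constant, and $gJ_1$ changes sign at the zero $3.83\ldots$ of $J_1$. We then choose $\rho_*\in\,]3,5[$ with $\alpha_*\equiv\omega/(gJ_1)(\rho_*)>0$, and we add $\alpha_*\delta_{\rho_*}$ to the measure. This leaves the $f_k$ unchanged for $r>\rho_*$. It lowers the Wronskian by $\alpha_*(gJ_1)(\rho_*)=\omega$ across $\rho_*$, so that the new $f_1(1,\cdot)$ is a multiple of $J_1$ for $r<\rho_*$. In both cases $f_1(1,r)\cos\theta$ is an eigenfunction of $(D,\fm_0)$ with eigenvalue $1$.

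We choose $\rho\in\,]1/2,1[$ outside the countable set of zeros of the functions $f_k(1,\cdot)$. Then $1$ is not an exterior eigenvalue. On the modes larger than $n$, the form $Q_1$ is coercive, because $(n+1)^2/r^2\ge49/36$. So $\mathsf B$ is defined, it is diagonal by rotational symmetry, and $b_1(0)=0$. Finally $\partial_z\fB(f,f)=-\int v_f^2\,dx$, so $b_1'(0)<0$.

\emph{Step 4: proof of} (ii). At $s=0$ the form $\fB$ is diagonal. So the first variation of $\mathsf B$ is the restriction to $V$ of that of $\fB$. On the pair $(\exp(ik\theta),\exp(-il\theta))$ it equals
\[
\frac1{(f_kf_l)(\lambda,\rho)}\sum_{j=1}^\nu(f_kf_l)(\lambda,\rho_j)\int_0^{2\pi}h_j(\theta)\exp(i(k-l)\theta)\,d\theta .
\]
A real symmetric form on $V$ is freely determined by these entries for $(k,l)\in I_0\cup\dots\cup I_{2n}$. They are real for $e=0$ and complex for $e>0$, and the same holds for the Fourier coefficients of order $e$ of the $h_j$. The prefactor is a unit of $\mathcal A_e$. So surjectivity follows from Step 2.
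\end{proof}

\subsection{Prescribing a jet}

We now replace the measure by holes.

\begin{prop}\label{realize}
There is an open neighborhood $\mathcal U$ of $\Theta(0)$ such that each element of $\mathcal U$ is the jet of $\mathsf B$ for some pair $(\Omega,0)$.
\end{prop}
\begin{proof}
We restrict $s$ to a small closed ball $\mathcal S$ centered at $0$ in a subspace on which $d\Theta(0)$ is bijective. On each circle carrying $\fm_s$, its density $a(\theta)$ is then positive. For a large integer $q$, we remove from $D$, along each such circle, the $q$ closed disks centered at the angles $\theta_j=2\pi j/q$ with radii $\exp(-q/a(\theta_j))$. We call the resulting set $\Omega_{s,q}$. For fixed $q$, its exterior resolvent $R^e(0)$ is norm continuous in $s$.

We claim that, as $q\to\infty$, this resolvent converges in norm to that of $(D,\fm_s)$, uniformly on $\mathcal S$. We follow \cite{CM}. Let $s_q\to s$. Let $w_q$ be the continuous function which is $0$ on the holes of $\Omega_{s_q,q}$, is $1$ outside the concentric disks of radius $1/q$, and is harmonic in between. Then $w_q\rightharpoonup1$ in $H^1(D)$.

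Away from the holes, $-\Delta w_q$ is a measure $\fm^q$. It is uniformly distributed on each circle of radius $1/q$, with mass $(2\pi/q)\,a(\theta_j)(1+o(1))$. So $\fm^q\to\fm_s$ weakly, and $\fm^q$ gives mass $O(t)$ to every disk of radius $t$, uniformly in $q$. The Green potentials of the $\fm^q$ in $D$ are therefore equicontinuous and converge uniformly. Hence $\fm^q\to\fm_s$ in $H^{-1}(D)$.

Now let $g_q\rightharpoonup g$ in $L^2$, and let $v_q$ solve the exterior problem for $\Omega_{s_q,q}$ with $\lambda=0$ and source $g_q$. Along a subsequence, $v_q\to v$ weakly in $H^1_0(\{\rho<r<6\})$ and strongly in $L^2$. For a test function $\varphi$ on this annulus, testing with $w_q\varphi$ gives
\[
\int g_qw_q\varphi=\int w_q\nabla v_q\cdot\nabla\varphi-\int v_q\nabla w_q\cdot\nabla\varphi+\langle\fm^q,\varphi v_q\rangle .
\]
In the limit, $\int g\varphi=\int\nabla v\cdot\nabla\varphi+\int v\varphi\,d\fm_s$. This identifies $v$. Since the limit resolvent is compact and continuous in $s$, the claim follows.

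Thus, for large $q$, the jet $\Theta_q(s)$ of $\mathsf B$ for $(\Omega_{s,q},0)$ is defined and continuous on $\mathcal S$, and $\Theta_q\to\Theta$ uniformly. If $\mathcal S$ is small, then $\Theta(0)\notin\Theta(\partial\mathcal S)$, and $\Theta$ has Brouwer degree $\pm1$ at $\Theta(0)$. So, for large $q$, the map $\Theta_q$ has degree $\pm1$ at every point of a fixed neighborhood $\mathcal U$ of $\Theta(0)$.
\end{proof}

\subsection{The effect of the central hole}

Removing $\eps K$ changes only the part of $v_f$ inside $\Gamma$. So $\fB$ is replaced by $\fB+T$, where $T$ is diagonal. With $\kappa\equiv\sqrt\lambda$, its entry on $V^k$ is
\[
t_k=\frac{2\vartheta_k/\pi}{J_k(\kappa\rho)\big(J_k(\kappa\rho)+\vartheta_kY_k(\kappa\rho)\big)},\qquad\vartheta_k\equiv-\frac{J_k(\kappa\eps)}{Y_k(\kappa\eps)} .
\]
Set $w\equiv\eps^2$ and $\tau\equiv\eps^2L$. By the series for $J_k$ and $Y_k$, we have $t_0=O(1/L)$ and, for $k\ge1$,
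\begin{equation}\label{tk}
t_k=w^k\,\tilde t_k(z,w,\tau),\qquad\tilde t_1(0,0,\tau)=\frac{c_1}{1+\tau/2},\qquad\tilde t_k(0,0,\tau)=c_k\quad(k\ge2).
\end{equation}
Here $\tilde t_k$ is analytic near $0$ and $c_k>0$.

We also need a bound which is uniform in $k>n$, for small real $z$. Let $v\equiv J_k(\kappa r)\cos k\theta/(\sqrt\pi J_k(\kappa\rho))$. Then $t_k$ is the minimum of $Q_\lambda$ over the functions in $H^1_0(\{r<\rho\})$ which equal $v$ on $\eps K$. We test with $v$ times a cut-off function supported in $\{r<2\eps\}$, and use $|v|+r|\nabla v|/k\le C(r/\rho)^k$. This gives $0\le t_k\le Ck(2\eps/\rho)^{2k}$. So the block of $T$ on the modes larger than $n$ has norm $O(\eps^{2n+2})$ from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$. Consequently, the Schur complement of $\fB+T$ on $V$ is
\begin{equation}\label{low}
\mathsf B(z)+T_{|V}+O(\eps^{2n+2}).
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

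Given $M\ge1$, we take $\ell\equiv2M+1$ and $n\equiv\ell(4\ell+2)$. We shall arrange that the gap between two branches behaves like $\eps^{4\ell+2}(1+C\eps^4L^{2\ell})^{1/2}$.

\medskip\noindent\emph{Step 1: a model matrix.} For $k\le n$, $k\ne1$, let $\tilde b_k$ be $b_k$ plus a small constant, chosen so that $\tilde b_k(0)\ne0$. Sums over $k$ below run from $2$ to $\ell+2$. Given $\delta>0$, $\delta'\ge0$, and analytic functions $h_k(z)$, we set
\[
C_k\equiv\begin{pmatrix}\sqrt{\delta+\delta'h_k}&0\\0&\sqrt{\delta-\delta'h_k}\end{pmatrix}.
\]
Let $\mathsf B^\sharp(z)$ be the symmetric matrix on $V$ with the following nonzero blocks. On $V^k$, $k\neq1$, it is $\tilde b_kI$. Between $V^1$ and $V^k$, $2\le k\le\ell+2$, it is $C_k$. On $V^1$ it is
\[
b_1I+\sum_k\frac{C_k^2}{\tilde b_k}+\delta'z^{2\ell+1}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We fix the $\tilde b_k$ and $\delta$ so that the jet of $\mathsf B^\sharp$ lies in $\mathcal U$ when $\delta'=0$. Set $s_k\equiv1/\tilde b_k-1/(\tilde b_k+t_k)$. The Schur complement of $\mathsf B^\sharp+T_{|V}$ on $V^1$ is
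\begin{equation}\label{model}
aI+\delta'\begin{pmatrix}\beta_1&\beta_2\\\beta_2&-\beta_1\end{pmatrix},\qquad a\equiv b_1+t_1+\delta\sum_ks_k,\quad\beta_1\equiv\sum_kh_ks_k,\quad\beta_2\equiv z^{2\ell+1}.
\end{equation}
These functions are analytic in $(z,w,\tau)$, and $a$ does not depend on $\delta'$ or on the $h_k$.

By \eqref{tk}, the surface $a=0$ has an equation $w=z\,\omega(z,\tau)$, where $\omega$ is analytic, $\omega(0,\tau)=c(1+\tau/2)$, and $c\equiv-b_1'(0)/c_1>0$. On this surface $s_k=z^k\sigma_k(z,\tau)$, where $\sigma_k$ is analytic and $\sigma_k(0,\tau)$ is a nonzero multiple of $(1+\tau/2)^k$. These $\ell+1$ polynomials form a basis of $\R[\tau]/(\tau^{\ell+1})$. Solving a linear system with coefficients analytic in $z$, we find analytic functions $g_k(z)$ such that $\sum_kg_k\sigma_k=\tau^\ell(1+O(\tau))$. We take $h_k\equiv z^{\ell+2-k}g_k$. Then
\begin{equation}\label{beta}
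\beta_1=z^{\ell+2}\tau^\ell\,(1+O(\tau))\qquad\text{on the surface }a=0 .
\end{equation}
Finally, we fix $\delta'>0$ so small that the jet of $\mathsf B^\sharp$ is still in $\mathcal U$.

\medskip\noindent\emph{Step 2: the gap of the model.} Let $\beta\equiv(\beta_1,\beta_2)$. At $w=\tau=0$, the determinant $a^2-\delta'^2|\beta|^2$ of \eqref{model} has a zero of order two at $z=0$. Let $\mathcal D(w,\tau)$ be the discriminant of its Weierstrass polynomial.

As $(z,w,\tau)\to0$ we have $\partial_za\to b_1'(0)\neq0$ and $\partial_z\beta\to0$. So, for small real $(w,\tau)$, each of the functions $z\mapsto a\pm\delta'|\beta|$ has difference quotients close to $b_1'(0)$. It has a unique small zero $z_\pm^\sharp$. If $z_*$ is the zero of $a$, we obtain
\begin{equation}\label{disc}
\mathcal D(w,\tau)=(z^\sharp_+-z^\sharp_-)^2=\frac{4\delta'^2}{b_1'(0)^2}\,|\beta(z_*,w,\tau)|^2\,(1+o(1))\qquad\text{as }(w,\tau)\to0 .
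\end{equation}
Moreover $z_*=(w/c)(1+o(1))$.

\medskip\noindent\emph{Step 3: the gap of the domain.} By Proposition \ref{realize}, there is a smooth connected $\Omega$ with $\mathsf B(z)=\mathsf B^\sharp(z)+O(|z|^{n+1})$. The kernel of $\mathsf B^\sharp(0)$ has dimension two. So $1=\lambda_N(\Omega)=\lambda_{N+1}(\Omega)$ is a double eigenvalue, for some $N$.

By \eqref{low}, for small real $z$ the Schur complement of $\fB+T$ on $V^1$ differs from \eqref{model} by $O(\eps^{2n+2}+|z|^{n+1})$. Its two ordered eigenvalues are continuous in $z$, and they equal $a\pm\delta'|\beta|$ up to the same error. For small $\eps$, each of them changes sign on a fixed small interval around $0$, and so it has a zero $z_\pm$ there.

The numbers $1+z_\pm$ are eigenvalues of $\Omega_\eps$, and if they coincide, that eigenvalue is double. So they are $\lambda_N(\Omega_\eps)$ and $\lambda_{N+1}(\Omega_\eps)$, in some order. The equation for $z_\pm$ gives first $z_\pm=O(\eps^2)$, and then $z_\pm-z_\pm^\sharp=O(\eps^{2n+2})$. Therefore
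\begin{equation}\label{gap}
\big(\lambda_{N+1}(\Omega_\eps)-\lambda_N(\Omega_\eps)\big)^2=\mathcal D(\eps^2,\eps^2L)+O(\eps^{2n+2}).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Suppose that both eigenvalues have a representation \eqref{rep} with exponent $M$. Then their difference is $G(x,y)$, with $G$ analytic, $x=\eps L^M$, and $y=1/L$. In these variables, $w=x^2y^{2M}$ and $\tau=x^2y^{2M-1}$. By \eqref{gap} and Lemma \ref{lead},
\begin{equation}\label{div}
G(x,y)^2-\mathcal D(x^2y^{2M},x^2y^{2M-1})\quad\text{is divisible by }x^{2n+2}.
\end{equation}
We now evaluate on the parabola $y=tx^2$, with $t\ne0$ fixed and $x\to0$. There $w=t^{\ell-1}x^{2\ell}$ and $\tau^\ell=w^{\ell-1}/t$. By \eqref{beta}, at $z=z_*$ we have
\[
\beta_1\sim c^{-\ell-2}\,w^{2\ell+1}/t,\qquad\beta_2\sim c^{-2\ell-1}\,w^{2\ell+1}.
\]
Since $w^{4\ell+2}=t^{(\ell-1)(4\ell+2)}x^{2n}$, formulas \eqref{disc} and \eqref{div} give
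\[
G(x,tx^2)^2\sim C\,x^{2n}\,t^{(\ell-1)(4\ell+2)-2}\,\big(t^2+c^{2\ell-2}\big),
\]
with $C>0$ independent of $t$.

On the other hand, $G(x,tx^2)=\sum_jG_j(t)x^j$, where the $G_j$ are polynomials. The square of the first nonzero $G_j$ must then be $C\,t^{(\ell-1)(4\ell+2)-2}(t^2+c^{2\ell-2})$. This is impossible, because that polynomial has two simple complex roots. Hence at least one of $\lambda_N(\Omega_\eps)$ and $\lambda_{N+1}(\Omega_\eps)$ has no representation \eqref{rep} with exponent $M$. \qed

\end{document}
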